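# Sets of uniqueness for holomorphic generalized functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vernaeve characterized holomorphic Colombeau functions on a sharp disc and proved that such a function vanishes if its zeros have a strict accumulation point. We extend the characterization to several variables and show that separate holomorphy of a pointwise map suffices. We then determine all sets of uniqueness on sharp balls, in every dimension. For Colombeau's algebra on a classical domain in $\mathbb C^d$, a set of ordinary points is a set of uniqueness exactly when it is not pluripolar. For plane domains we characterize arbitrary uniqueness sets of generalized points by logarithmic capacity.

## 1. Introduction

### 1.1. Setting

Let $\widetilde{\mathbb C}$ be the ring of moderate nets $(x_\varepsilon)_{\varepsilon\in(0,1)}$ modulo negligible nets. Put $\rho=[(\varepsilon)_\varepsilon]$ and
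$$v(x)=\sup\{b:|x_\varepsilon|\le\varepsilon^b\text{ for small }\varepsilon\},$$
and define $v$ in the same way on $\widetilde{\mathbb C}^d$. The ring $\widetilde{\mathbb C}$ is complete for the sharp norm $e^{-v}$. The threshold in "for small $\varepsilon$" may depend on everything fixed before.

Fix $\tau\in[-\infty,\infty)$ and put
$$B^d=\{z\in\widetilde{\mathbb C}^d:v(z)>\tau\},\qquad B^d_t=\{z:v(z)\ge t\}\quad(t>\tau).$$
Up to translation, $B^d$ is an arbitrary open sharp ball. The case $\tau=-\infty$ gives $\widetilde{\mathbb C}^d$.

For sharply open $A$, the algebra $\widetilde{\mathcal G}(A)$ of [V] consists of nets of smooth functions whose derivatives of all orders are moderate along every representative of every point of $A$, modulo the nets for which they are all negligible. Its elements are determined by their point values [V, Prop. 3.6]. The subalgebra defined by $\bar\partial_1u=\dots=\bar\partial_du=0$ is $\widetilde{\mathcal G}_H(A)$.

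For a domain (a connected open set) $\Omega\subset\mathbb C^d$, Colombeau's algebra $\mathcal G_H(\Omega)$ is the case $A=\widetilde\Omega_c$, the set of compactly supported generalized points [V, Cor. 3.10].

A set $Z\subset A$ is a **set of uniqueness** if the only $u\in\widetilde{\mathcal G}_H(A)$ that vanishes at every point of $Z$ is $u=0$.

### 1.2. Previous results

For $d=1$, Vernaeve proved that the elements of $\widetilde{\mathcal G}_H(B^1)$ are exactly the convergent power series, and exactly the generalized functions with a polynomial representative [V, Thm. 4.20]. (A further condition listed there involves $\bar\partial u(z_0)=0$. It has to be read as vanishing to infinite order, as $\bar z^2$ shows. We do not use it.)

He also proved that $Z\subset B^1$ is a set of uniqueness if it has a *strict accumulation point* $a\in B^1$, meaning that there are $z\in Z$ arbitrarily close to $a$ with $z-a$ invertible [V, Thm. 4.24]. Accumulation points of level sets are also studied in [CFJ, §5]. Recently, Nugraheni and Giordano [NG] used hyper-power series to extend analyticity and the identity theorem to their generalized holomorphic functions of one variable.

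For $\mathcal G_H(\Omega)$, vanishing on a nonempty open subset of $\Omega$ implies vanishing on $\Omega$ (Colombeau–Galé [CG]). Khelif and Scarpalezos [KS] proved for $d=1$ that a set of ordinary points is a set of uniqueness if it has positive area, or positive length on a smooth curve. Pilipović, Scarpalezos and Valmorin [PSV] extended this to sets of positive measure in $\mathbb C^d$ or in a product of curves.

The conditions on $Z$ just listed are sufficient but not necessary. To my knowledge, no characterization of the sets of uniqueness was known in either setting.

### 1.3. New results

**Theorem A.** *For any map $u:B^d\to\widetilde{\mathbb C}$ the following are equivalent.*

1. *$u\in\widetilde{\mathcal G}_H(B^d)$.*
2. *$u$ is the sum of a power series over $\widetilde{\mathbb C}$ that converges on $B^d$.*
3. *$u\in\widetilde{\mathcal G}(B^d)$, with a representative consisting of polynomials in $\mathbb C[z_1,\dots,z_d]$.*
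4. *Whenever $d-1$ coordinates are fixed in $B^1$, the resulting map belongs to $\widetilde{\mathcal G}_H(B^1)$.*

The main addition is condition 4. It assumes no joint continuity, no boundedness and no representing net for $u$.

Call $S\subset(0,1)$ **cofinal** if $0\in\overline S$. All ultrafilters $\mathcal U$ below are ultrafilters on $(0,1)$ that contain every interval $(0,\eta)$. Put
$$v_{\mathcal U}(x)=\lim_{\mathcal U}\frac{\log|x_\varepsilon|}{\log\varepsilon},\qquad K_{\mathcal U}=\widetilde{\mathbb C}/\{v_{\mathcal U}=\infty\}.$$
This is a complete valued field, Robinson's asymptotic field. Write $Z_{\mathcal U}$ for the image of $Z\subset B^d$ in $K_{\mathcal U}^d$. Call it **Zariski dense** if no nonzero power series over $K_{\mathcal U}$ that converges on $\{v_{\mathcal U}>\tau\}$ vanishes on it.

**Theorem B.** *Let $Z\subset B^d$ be arbitrary.*

1. *$Z$ is a set of uniqueness if and only if every cofinal set belongs to some $\mathcal U$ for which $Z_{\mathcal U}$ is Zariski dense. For countable $Z$, this holds if and only if $Z_{\mathcal U}$ is Zariski dense for every $\mathcal U$.*
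2. *For $d=1$, $Z$ is a set of uniqueness if and only if for every cofinal $S$ there are a cofinal $T\subset S$, a number $t>\tau$, points $z_1,z_2,\ldots\in Z$ and integers $m_{ij}$ such that, for each $i\neq j$,*
$$|z_{i,\varepsilon}|\le\varepsilon^t,\qquad |z_{i,\varepsilon}-z_{j,\varepsilon}|\ge\varepsilon^{m_{ij}}\qquad\text{for small }\varepsilon\in T.\tag{1}$$

In particular, **every infinite subset of some $B^1_t$ with pairwise invertible differences is a set of uniqueness**. This contains [V, Thm. 4.24]: near a strict accumulation point $a$, choose $z_i-a$ invertible with $|z_{i+1}-a|\le\rho|z_i-a|$. It also covers $\{k\rho^t:k\in\mathbb N\}$, which has no sharp accumulation point at all. Example 3.2 gives a set of uniqueness with no countable subset of uniqueness.

The other two theorems concern classical domains.

**Theorem C.** *Let $\Omega\subset\mathbb C^d$ be a domain. An arbitrary set $E\subset\Omega$ is a set of uniqueness for $\mathcal G_H(\Omega)$ if and only if it is not pluripolar.*

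For example, in the plane every set of positive Hausdorff dimension is a set of uniqueness.

Now let $\Omega\subset\mathbb C$ and $Z\subset\widetilde\Omega_c$, and fix any representative $(z_\varepsilon)$ of each $z\in Z$. Let $L\subset\Omega$ be compact and $T$ cofinal. A net of compact, possibly empty, sets $K_\varepsilon\subset L$ **covers $Z$ over $(L,T)$** if, for each $z\in Z$, we have $z_\varepsilon\in K_\varepsilon$ for all small $\varepsilon\in T$ with $z_\varepsilon\in L$.

Write $K+\delta$ for the closed $\delta$-neighbourhood of $K$, and $\operatorname{cap}$ for logarithmic capacity. Define
$$c_m(Z;L,T)=\inf\ \limsup_{T\ni\varepsilon\to0}\operatorname{cap}(K_\varepsilon+\varepsilon^m),$$
where the infimum is over all covering nets.

**Theorem D.** *Let $\Omega\subset\mathbb C$ be a domain.*

1. *An arbitrary $Z\subset\widetilde\Omega_c$ is a set of uniqueness for $\mathcal G_H(\Omega)$ if and only if for every cofinal $T$ there is a compact $L\subset\Omega$ with*
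$$\lim_{m\to\infty}c_m(Z;L,T)^{1/m}=1.$$
2. *Let the $K_\varepsilon$ be nonempty compact subsets of a fixed compact subset of $\Omega$. The internal set $\{[(z_\varepsilon)]:z_\varepsilon\in K_\varepsilon\}$ is a set of uniqueness if and only if*
$$\lim_{m\to\infty}\Big(\liminf_{\varepsilon\to0}\operatorname{cap}(K_\varepsilon+\varepsilon^m)\Big)^{1/m}=1.$$

We do not treat sets of generalized points in classical domains of dimension $d\ge2$.

## 2. Proof of Theorem A

For a formal series $f=\sum a_\alpha z^\alpha$ over $\widetilde{\mathbb C}$, put
$$v_t(f)=\inf_\alpha\big(v(a_\alpha)+t|\alpha|\big).$$
Let $\mathcal A_d$ be the set of series with $v_t(f)>-\infty$ for all $t>\tau$. Comparison with a smaller $t$ shows that then $v(a_\alpha)+t|\alpha|\to\infty$. So $\mathcal A_d$ consists exactly of the series that converge on $B^d$; for the converse, evaluate at $(\rho^t,\dots,\rho^t)$. Since $\widetilde{\mathbb C}$ is complete, $\mathcal A_d$ is complete for the family $(v_t)_{t>\tau}$.

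**Lemma 2.1.** *Suppose $E\subset\mathbb C^d$ lies in the zero set of no nonzero polynomial. For $f\in\mathcal A_d$ and $t>\tau$,*
$$v_t(f)=\inf_{z\in B^d_t}v(f(z))=\inf_{c\in E}v(f(\rho^tc)).$$

*Proof.* Both inequalities "$\le$" are clear. Let $f_k$ be the truncation of $f$ to degree at most $k$. The evaluations at points of $E$ span the dual of the space of complex polynomials of degree at most $k$. Hence each $a_\alpha\rho^{t|\alpha|}$ with $|\alpha|\le k$ is a finite $\mathbb C$-linear combination of values $f_k(\rho^tc)$, $c\in E$. Therefore
$$v_t(f_k)\ge\min\Big\{\inf_{c\in E}v(f(\rho^tc)),\ v_t(f-f_k)\Big\}.$$
Let $k\to\infty$. ∎

In particular, a series is determined by its sum. Polydiscs below have equal, positive radii.

**Lemma 2.2.** *Let $u$ be smooth near a closed polydisc $\Delta$ of radius $R$, and let $h$ be its iterated Cauchy integral over the distinguished boundary. The Taylor coefficients of $h$ at the centre are bounded by $R^{-|\alpha|}\sup_\Delta|u|$. On the concentric polydisc of radius $\theta R$, with $\theta<1$,*
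$$|u-h|\le C_{d,\theta}\,R\max_j\sup_\Delta|\bar\partial_ju|.$$

*Proof.* The first claim follows by expanding the Cauchy kernel. Let $C_j$ be the Cauchy integral in the $j$th variable. The Cauchy–Pompeiu formula gives $|u-C_ju|\le4R\sup_\Delta|\bar\partial_ju|$. Now use
$$u-h=\sum_jC_1\cdots C_{j-1}(u-C_ju),$$
where each $C_i$ costs a factor of at most $(1-\theta)^{-1}$. ∎

*Proof of Theorem A.*

**1 ⇒ 2.** Fix $t>\tau$, and let $\Delta_\varepsilon$ be the closed polydisc of radius $\varepsilon^t$ about $0$. Every net of points $z_\varepsilon\in\Delta_\varepsilon$ represents a point of $B^d$. Choosing points where the maxima are attained shows that $\sup_{\Delta_\varepsilon}|u_\varepsilon|$ is moderate and each $\sup_{\Delta_\varepsilon}|\bar\partial_ju_\varepsilon|$ is negligible.

Lemma 2.2 gives $h_\varepsilon=\sum a_{\alpha,\varepsilon}z^\alpha$ with $u_\varepsilon-h_\varepsilon$ uniformly negligible on $\frac12\Delta_\varepsilon$. It also gives $N$ and $\varepsilon_0$ such that $|a_{\alpha,\varepsilon}|\le\varepsilon^{-N-t|\alpha|}$ for all $\alpha$ and all $\varepsilon<\varepsilon_0$. On the polydisc of radius $\varepsilon^s$, with $s>t$, the terms of degree at least $k$ sum to $O(\varepsilon^{-N+(s-t)k})$.

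Thus $u(z)=\sum a_\alpha z^\alpha$ whenever $v(z)>t$, where $a_\alpha=[(a_{\alpha,\varepsilon})]$. By Lemma 2.1, applied on smaller balls, the coefficients do not depend on $t$.

**2 ⇒ 3.** Let $u=\sum a_\alpha z^\alpha\in\mathcal A_d$. Choose representatives with $|a_{\alpha,\varepsilon}|\le\varepsilon^{v(a_\alpha)-1}$ for all $\varepsilon$, using the zero net if $a_\alpha=0$. Put $P_\varepsilon=\sum_{|\alpha|\le1/\varepsilon}a_{\alpha,\varepsilon}z^\alpha$.

For $\tau<t<s$, the terms of degree at least $k$ sum to $O(\varepsilon^{v_t(u)-1+(s-t)k})$ on the polydisc of radius $\varepsilon^s$. The case $k=0$ and Cauchy's estimates show that $(P_\varepsilon)$ defines an element of $\widetilde{\mathcal G}(B^d)$. Letting $k\to\infty$ shows that its point values are those of $u$.

The implication **3 ⇒ 1** is clear. So 1, 2 and 3 are equivalent in every dimension, and **2 ⇒ 4** follows.

**4 ⇒ 2.** We use induction on $d$, the case $d=1$ being done. Write the variables as $(z,w)\in B^{d-1}\times B^1$. Then $u(\cdot,w)\in\mathcal A_{d-1}$ for each $w$, and $u(z,w)=\sum_kb_k(z)w^k$ lies in $\mathcal A_1$ for each $z$.

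The first step is an uncountability argument, as in algebraic versions of Hartogs' theorem [P]. Fix $t>\tau$. Since $\mathbb C$ is uncountable, there are an integer $N_t$ and an infinite $E\subset\mathbb C$ such that $v_t(u(\cdot,\rho^tc))\ge-N_t$ for all $c\in E$. Lemma 2.1, applied to $u(z,\cdot)$, gives
$$v(b_k(z))\ge-N_t-kt\qquad(z\in B^{d-1}_t,\ k\ge0).\tag{2}$$

We show by induction on $k$ that $b_k\in\mathcal A_{d-1}$. For integers $s>\tau$, the function
$$g_s(z)=\rho^{-sk}\Big(u(z,\rho^s)-\sum_{i<k}b_i(z)\rho^{si}\Big)$$
belongs to $\mathcal A_{d-1}$. For $s>t$ and $z\in B^{d-1}_t$, (2) gives
$$v(g_s(z)-b_k(z))\ge s-t-N_t-kt.$$
By Lemma 2.1, $(g_s)$ is a Cauchy sequence in $\mathcal A_{d-1}$, and its limit has sum $b_k$.

Finally, (2) and Lemma 2.1 give $v_t(b_k)+kt\ge-N_t$ for all $k$ and $t$. Hence $\sum_kb_k(z)w^k\in\mathcal A_d$. ∎

## 3. Proof of Theorem B

By Theorem A we may identify $\widetilde{\mathcal G}_H(B^d)$ with $\mathcal A_d$.

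Let $e_S\in\widetilde{\mathbb C}$ be the class of the indicator function of $S$. If $S$ is cofinal, then $v(e_S)=0$. Write $T\subset^*S$ if all small elements of $T$ lie in $S$. We use two elementary facts.

* **(F1)** If $x\ne0$, then $|x_\varepsilon|\ge\varepsilon^m$ on some cofinal $S$, for some $m$. Hence $bx=e_S$ for some $b\in\widetilde{\mathbb C}$. If $x=e_Tx$, we can take $S\subset T$.
* **(F2)** If all finite intersections of $S_1,S_2,\dots$ are cofinal, there is a cofinal $T\subset S_1$ with $T\subset^*S_i$ for all $i$. Indeed, take one point from each set $S_1\cap\dots\cap S_k\cap(0,1/k)$.

We have $v_{\mathcal U}\ge v$, so the map $\widetilde{\mathbb C}\to K_{\mathcal U}$ is continuous. Every $b\in K_{\mathcal U}$ has a lift $a$ with
$$v(a)\ge v_{\mathcal U}(b)-1.\tag{3}$$
For $b\neq 0$, multiply any lift by $e_S$ for a suitable $S\in\mathcal U$. By lifting series whose terms tend to zero, (3) also shows that $K_{\mathcal U}$ is complete.

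**Lemma 3.1.** *Let $Y\subset B^d$ be countable and $S\in\mathcal U$. If $Y_{\mathcal U}$ is not Zariski dense, there is a nonzero $f=e_Sf\in\mathcal A_d$ that vanishes on $Y$.*

*Proof.* Take a nonzero convergent series over $K_{\mathcal U}$ that vanishes on $Y_{\mathcal U}$. Lift its coefficients as in (3) to get $h=\sum a_\alpha z^\alpha\in\mathcal A_d$. Then $v_{\mathcal U}(h(y))=\infty$ for all $y\in Y$, and $v_{\mathcal U}(a_\beta)<q$ for some $\beta$ and $q\in\mathbb N$. After fixing representatives, the countably many sets
$$S,\qquad\{\varepsilon:|a_{\beta,\varepsilon}|\ge\varepsilon^q\},\qquad\{\varepsilon:|h(y)_\varepsilon|\le\varepsilon^m\}\quad(y\in Y,\ m\in\mathbb N)$$
belong to $\mathcal U$. Take $T$ as in (F2) and put $f=e_Th$. ∎

### Part 1

Suppose a nonzero $f\in\mathcal A_d$ vanishes on $Z$. Apply (F1) to a nonzero coefficient. This gives a cofinal $S$ such that the image of $f$ over $K_{\mathcal U}$ is nonzero for every $\mathcal U\ni S$. For these $\mathcal U$, the set $Z_{\mathcal U}$ is not Zariski dense. So the stated condition is sufficient. Together with Lemma 3.1, this also proves the assertion about countable sets.

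For necessity, let $Z$ be a set of uniqueness. Suppose there is a cofinal $S$ such that $Z_{\mathcal U}$ is not Zariski dense for any $\mathcal U\ni S$. For all countable ordinals $\xi$ we construct cofinal sets $T_\xi\subset S$, series $f_\xi\in\mathcal A_d$ and points $y_\xi\in Z$ such that
$$f_\xi(y_\xi)=e_{T_\xi},\qquad\text{and}\qquad f_\xi(y_\eta)=0,\quad T_\xi\subset^*T_\eta\quad\text{for }\eta<\xi.\tag{4}$$

At stage $\xi$, (F2) gives a cofinal $T\subset S$ with $T\subset^*T_\eta$ for all $\eta<\xi$. Choose $\mathcal U\ni T$. Lemma 3.1 gives a nonzero $f=e_Tf$ that vanishes on the countable set $\{y_\eta:\eta<\xi\}$. Since $Z$ is a set of uniqueness, $f(y_\xi)\ne0$ for some $y_\xi\in Z$. By (F1), $bf(y_\xi)=e_{T_\xi}$ for some $b$ and some cofinal $T_\xi\subset T$. Put $f_\xi=bf$.

For each $\xi$ choose rationals $\tau<s<t$ and an integer $N$ with $v(y_\xi)\ge t$ and $v_s(f_\xi)\ge-N$. There are uncountably many $\xi$, so one triple $(s,t,N)$ serves for infinitely many indices $\xi_1<\xi_2<\cdots$. Consider
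$$D_k=\det\big(f_{\xi_i}(y_{\xi_j})\big)_{i,j\le k}.$$
By (4) the matrix is triangular and $D_k=e_{T_{\xi_k}}$. Thus $v(D_k)=0$.

On the other hand, write $f_{\xi_i}=\sum a_{i,\alpha}z^\alpha$. Multilinearity gives
$$D_k=\sum_{\alpha_1,\dots,\alpha_k}a_{1,\alpha_1}\cdots a_{k,\alpha_k}\det\big(y_{\xi_j}^{\alpha_i}\big)_{i,j\le k}.$$
Only pairwise distinct multi-indices contribute, and each term has valuation at least
$$-Nk+(t-s)\sum_{i\le k}|\alpha_i|.$$
There are only finitely many multi-indices of each degree, so the least possible average degree of $k$ distinct multi-indices tends to infinity with $k$. Hence $v(D_k)\to\infty$, a contradiction. ∎

### Part 2

A subset $Y$ of the disc $\{v_{\mathcal U}>\tau\}\subset K_{\mathcal U}$ is Zariski dense if and only if $Y\cap\{v_{\mathcal U}\ge t\}$ is infinite for some $t>\tau$. This is classical (see [L]), and we recall the argument.

Strassmann's theorem [S] says that, over a complete non-Archimedean field, a nonzero series whose coefficients tend to zero has finitely many zeros in the closed unit disc. Applied to $g(\rho^tz)$, it gives "if". Conversely, suppose all these intersections are finite. Then the nonzero points of $Y$ form a finite list, or a sequence $(y_i)$ with $v_{\mathcal U}(y_i)\to\tau$. The product $z\prod_i(1-(z/y_i)^i)$ converges for each $v_t$, is nonzero, and vanishes on $Y$.

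If (1) holds, this criterion shows that $Z_{\mathcal U}$ is Zariski dense for every $\mathcal U\ni T$.

Conversely, let $Z_{\mathcal U}$ be Zariski dense and $S\in\mathcal U$. There are $t>\tau$ and $z_1,z_2,\ldots\in Z$ with distinct images and $v_{\mathcal U}(z_i)>t$. Choose integers $m_{ij}>v_{\mathcal U}(z_i-z_j)$. Each inequality in (1) holds on a member of $\mathcal U$, so (F2) supplies $T\subset S$. Part 2 now follows from part 1. ∎

**Example 3.2.** Fix $\mathcal U_0$, and let $Z$ consist of the points of $B^d$ with image $0$ in $K_{\mathcal U_0}^d$. By Theorem B, no countable subset of $Z$ is a set of uniqueness.

Nevertheless $Z$ is one. Every cofinal $S$ splits into two cofinal sets, so it contains a cofinal $T\notin\mathcal U_0$. Then $e_TB^d\subset Z$. If $f$ vanishes on $Z$, we get $e_Tf(z)=e_Tf(e_Tz)=0$ for all $z$, so $e_Tf=0$. As $S$ was arbitrary, (F1) gives $f=0$.

## 4. Proof of Theorem C

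From now on $n=\log(1/\varepsilon)$, so that $\varepsilon^m=e^{-mn}$.

Let $u\in\mathcal G_H(\Omega)$ and let $D\subset\Omega$ be a closed polydisc. Lemma 2.2, applied to a slightly larger polydisc, gives functions $h_\varepsilon$ holomorphic near $D$ with $\sup_D|u_\varepsilon-h_\varepsilon|$ negligible. We call $(h_\varepsilon)$ a *holomorphic representative on $D$*. Recall also that a moderate net is negligible as soon as its suprema on compact sets are negligible [GKOS, Thm. 1.2.3].

**Lemma 4.1.** *If $0\ne u\in\mathcal G_H(\Omega)$, there is a cofinal $T$ with the following property. For every closed polydisc $D\subset\Omega$ there is $N$ such that $\sup_D|u_\varepsilon|\ge\varepsilon^N$ for small $\varepsilon\in T$.*

*Proof.* Choose a compact $M\subset\Omega$ and $q$ such that $T=\{\varepsilon:\sup_M|u_\varepsilon|\ge\varepsilon^q\}$ is cofinal. If the claim fails for $D$, there is a sequence $T'=\{\varepsilon_k\}\subset T$ decreasing to $0$ with $\sup_D|u_{\varepsilon_k}|<\varepsilon_k^k$. Then $e_{T'}u$ vanishes on the interior of $D$, and hence on $\Omega$ by [CG]. This contradicts $T'\subset T$. ∎

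We use four standard theorems on plurisubharmonic (psh) functions.

* A sequence of psh functions on a domain that is uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [H, Thm. 4.1.9].
* The supremum of such a sequence equals its upper semicontinuous regularization outside a pluripolar set [BT].
* A locally pluripolar set lies in $\{\psi=-\infty\}$ for some psh $\psi\not\equiv-\infty$ on $\mathbb C^d$ [J]. Consequently, countable unions of pluripolar sets are pluripolar.
* If $\varphi$ is psh on the Euclidean ball $B(a,R)$ and $\varphi(a)=0$, there is a holomorphic $f$ on the ball with $f(a)=1$ and $\int|f|^2e^{-\varphi}\le C(d,R)$ [OT].

*Proof of Theorem C.* Suppose $u\ne0$ vanishes on $E$. Take a holomorphic representative on a closed polydisc $D\subset\Omega$. By Lemma 4.1 there is a sequence $\varepsilon_k\to0$ such that the psh functions
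$$\varphi_k=\frac{\log|h_{\varepsilon_k}|}{\log(1/\varepsilon_k)}$$
are uniformly bounded above on $D$, while their maxima on a fixed smaller polydisc are bounded below. After passing to a subsequence, they converge almost everywhere to a finite limit.

Hence the decreasing limit $\psi=\lim_j(\sup_{k\ge j}\varphi_k)^*$ is psh on the interior $D^\circ$ and is not identically $-\infty$. Outside a pluripolar set, $\psi=\limsup_k\varphi_k$. But $\varphi_k\to-\infty$ at every point of $E\cap D^\circ$. So $E\cap D^\circ$ is pluripolar, and therefore so is $E$.

Conversely, let $E$ be pluripolar. Choose a psh $\psi$ on $\mathbb C^d$ with $\psi=-\infty$ on $E$ and $\psi(a)=0$ for some $a\in\Omega$. We use [OT] as in Demailly's approximation theorem [D]. Let $R_\varepsilon\to\infty$ so slowly that $C(d,R_\varepsilon)\le\varepsilon^{-2}$ for small $\varepsilon$. There are holomorphic functions $f_\varepsilon$ on $B(a,R_\varepsilon)$ with
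$$f_\varepsilon(a)=1,\qquad\int|f_\varepsilon|^2e^{-2n\psi}\le\varepsilon^{-2}.$$
The mean value inequality on $B(z,\varepsilon)\subset B(a,R_\varepsilon)$ gives
$$|f_\varepsilon(z)|\le C_d\,\varepsilon^{-d-1-\psi_\varepsilon(z)},\qquad\psi_\varepsilon(z)=\sup_{B(z,\varepsilon)}\psi.$$
Since $\psi$ is locally bounded above, the $f_\varepsilon$, cut off near $\partial B(a,R_\varepsilon)$, define some $u\in\mathcal G_H(\mathbb C^d)$ with $u(a)=1$. For $z\in E$, upper semicontinuity gives $\psi_\varepsilon(z)\to-\infty$, so $u(z)=0$. ∎

## 5. Proof of Theorem D

### 5.1. Sublevel sets have small capacity

**Lemma 5.1.** *Let $u\neq0$ and $T$ be as in Lemma 4.1, with $d=1$. Let $L\subset\Omega$ be compact, and put $K_{m,\varepsilon}=\{z\in L:|u_\varepsilon(z)|\le\varepsilon^m\}$. There is $c>0$ such that, for each large $m$,*
$$\operatorname{cap}(K_{m,\varepsilon}+\varepsilon^m)\le e^{-cm}\qquad\text{for small }\varepsilon\in T.$$

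*Proof.* On Borel subsets of a set of diameter at most $R$, the function $1/\log(R/\operatorname{cap})$ is subadditive [R, Thm. 5.1.4]. So we may assume that $L$ is a closed disc.

Take concentric closed discs $L\subset D\subset D'\subset\Omega$ with strictly increasing radii, and a holomorphic representative on $D'$. Put $K=K_{m,\varepsilon}+\varepsilon^m$. There is $N\ge1$, independent of $m$, such that for small $\varepsilon\in T$ we have $K\subset D$ and
$$\sup_{D'}|h_\varepsilon|\le\varepsilon^{-N},\qquad\sup_K|h_\varepsilon|\le\varepsilon^{m-N},\qquad\sup_D|h_\varepsilon|\ge\varepsilon^N.$$
The middle bound uses the moderateness of $\nabla u_\varepsilon$.

Normalize $D'$ to be the closed unit disc, which multiplies capacities by a constant. We may assume $K\neq\emptyset$. Let $\mu$ be its equilibrium measure, and put
$$G(z)=\int\log\Big|\frac{1-\bar wz}{z-w}\Big|\,d\mu(w),\qquad\Lambda=\log\frac2{\operatorname{cap}K}.$$
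Frostman's theorem [R, Thm. 3.3.4] states that $\int\log|z-w|\,d\mu(w)\ge\log\operatorname{cap}K$ everywhere. Hence $G\le\Lambda$ on $D'$. Moreover, $G$ is harmonic off $K$ and vanishes on the unit circle. On $D$ we have $G\ge\gamma$ for a constant $\gamma>0$ depending only on $D$.

The maximum principle on the open unit disc minus $K$ gives
$$\log|\varepsilon^Nh_\varepsilon|\le-mn\,G/\Lambda,$$
and this inequality also holds on $K$. Taking the supremum over $D$ yields $-2N\le-m\gamma/\Lambda$. Thus $\operatorname{cap}K\le2e^{-\gamma m/(2N)}$. ∎

### 5.2. From small capacity to polynomials

For finite $X\subset\mathbb C$ put
$$P_X(z)=\prod_{x\in X}(z-x),\qquad V(X)=\prod_{\{x,y\}\subset X,\ x\neq y}|x-y|.$$
Empty products equal $1$. If $|X|=k\ge1$, then
$$\log\operatorname{cap}(X+\delta)\ge k^{-2}\big(2\log V(X)+k\log\delta\big).\tag{5}$$
To see this, let $\nu$ be the average of the uniform probability measures on the circles of radius $\delta$ about the points of $X$. The left side is at least $\iint\log|z-w|\,d\nu\,d\nu$. A circle paired with itself gives $\log\delta$. The circles about $x\ne y$ give at least $\log|x-y|$, by the sub-mean value inequality.

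**Lemma 5.2.** *Let $A$ be compact with $\operatorname{cap}(A+\varepsilon^m)\le e^{-cm}$, where $c,m>0$. There is a monic polynomial $Q$ of degree at most $3n/c$, with all zeros in $A$, such that $|Q|\le\varepsilon^m$ on $A$.*

*Proof.* We choose points greedily, as for Leja points. Start with $X=\emptyset$, and add a point $y\in A$ with $|P_X(y)|>\varepsilon^m$ as long as one exists. After $k\ge1$ steps, $V(X)\ge\varepsilon^{mk}$. By (5), $-cm\ge-3mn/k$, so $k\le3n/c$. The process therefore stops, and $Q=P_X$ works. ∎

For an arbitrary $Z$, different points enter a covering net at different speeds. We therefore need one polynomial of degree $O(n)$ that is small at many scales at once. Multiplying the polynomials of Lemma 5.2 would make the degree too large. The next proof replaces them by corrections whose degrees are summable.

**Proposition 5.3.** *Let $L\subset\Omega$ be a closed disc of diameter at most $1/e$, and suppose $\liminf_mc_m(Z;L,T)^{1/m}<1$. Then there are a cofinal $T'\subset T$, a constant $C>0$ and monic polynomials $P_\varepsilon$, $\varepsilon\in T'$, such that:*

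* *$\deg P_\varepsilon\le Cn$, and all zeros of $P_\varepsilon$ lie in $L$;*
* *for each $z\in Z$ and $q\in\mathbb N$, we have $|P_\varepsilon(z_\varepsilon)|\le\varepsilon^q$ for all small $\varepsilon\in T'$ with $z_\varepsilon\in L$.*

*Proof.* **Step 1: a Fekete-type functional.** For $j\ge1$ and finite $X\subset L$, put $\Phi_j(X)=\log V(X)+jn|X|$. Then $\Phi_j(\emptyset)=0$, and for $y\notin X$,
$$\Phi_j(X\cup\{y\})-\Phi_j(X)=\log\big(\varepsilon^{-j}|P_X(y)|\big).\tag{6}$$
Since $\log V(X)\le-|X|(|X|-1)/2$, the inequality $\Phi_j(X)\ge0$ forces $|X|\le2jn+1$. So for compact $A\subset L$ the maximum
$$F_{j,\varepsilon}(A)=n^{-2}\max_{X\subset A}\Phi_j(X)$$
is attained. It increases with $A$, and it lies in $[0,3j^2]$ when $n\ge1$.

**Step 2: choice of scales.** By hypothesis there are $c>0$, integers $m_l\ge2l+1$ and covering nets $(K_{l,\varepsilon})_\varepsilon$ such that, for each $l\geq1$,
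$$\operatorname{cap}(K_{l,\varepsilon}+\varepsilon^{m_l})\le e^{-cm_l}\qquad\text{for small }\varepsilon\in T.\tag{7}$$
Finite intersections of covering nets are covering nets, so we may assume that $K_{l,\varepsilon}$ decreases in $l$.

By a diagonal argument, choose a sequence in $T$ tending to $0$ along which $F_{j,\varepsilon}(K_{l,\varepsilon})$ converges for all $j,l$. The limits $F_{j,l}\geq0$ decrease in $l$. Choose $l_1<l_2<\cdots$ with $F_{j,l_j}-\inf_lF_{j,l}<2^{-j}$, and put $A_{j,\varepsilon}=K_{l_j,\varepsilon}$.

From this sequence choose $\varepsilon_k\downarrow0$ so that, for $\varepsilon=\varepsilon_k$, inequality (7) holds with $l=l_k$, we have $(2kn+1)\varepsilon\le1$, and
$$F_{j,\varepsilon}(A_{j,\varepsilon})-F_{j,\varepsilon}(A_{k,\varepsilon})<2^{-j}\qquad(j\le k).\tag{8}$$
Let $T'=\{\varepsilon_k\}$. Fix $\varepsilon=\varepsilon_k$ and write $A_j=A_{j,\varepsilon}$. Lemma 5.2 gives a monic $Q$ with zeros in $L$ such that
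$$\deg Q\le3n/c,\qquad|Q|\le\varepsilon^{2k+1}\text{ on }A_k.$$

**Step 3: correction at scale $j\le k$.** Let $X$ maximize $\Phi_j$ among finite subsets of $A_k$. Removing a point cannot increase $\Phi_j$, so (6) gives
$$|P_X'(x)|\ge\varepsilon^j\qquad(x\in X).\tag{9}$$
Starting from $Y=X$, add a point $y\in A_j$ with $|P_Y(y)|>\varepsilon^{j-1}$ as long as one exists. Each step raises $\Phi_j$ by more than $n$. By (8), there are at most $2^{-j}n$ steps. We obtain a monic $R_j$ with zeros in $L$ such that
$$\deg R_j\le2^{-j}n,\qquad|P_XR_j|\le\varepsilon^{j-1}\text{ on }A_j.\tag{10}$$

Now divide: $Q=P_XH+r$ with $\deg r<|X|$. Every monic polynomial with zeros in $L$ is bounded by $1$ on $L$. So Lagrange interpolation and (9) give, for $z\in L$,
$$|r(z)|=\Big|\sum_{x\in X}\frac{Q(x)}{P_X'(x)}P_{X\setminus\{x\}}(z)\Big|\le(2kn+1)\,\varepsilon^{2k+1-j}\le\varepsilon^j.$$

Let $\Gamma$ be the circle of radius $2$ concentric with $L$. Since $r/P_X$ is holomorphic outside $L$ and vanishes at infinity,
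$$H(z)=\frac1{2\pi i}\int_\Gamma\frac{Q(\zeta)}{P_X(\zeta)}\,\frac{d\zeta}{\zeta-z}\qquad(z\in L).$$
Distances between points of $\Gamma$ and points of $L$ lie in $[1,3]$. Hence $|H|\le2\cdot3^{\deg Q}\le2\varepsilon^{-b}$ on $L$, where $b=3(\log3)/c$ depends on neither $j$ nor $k$. With (10), this yields
$$|QR_j|\le|H|\,|P_XR_j|+|r|\le3\varepsilon^{j-1-b}\qquad\text{on }A_j.$$

**Step 4: conclusion.** Put $P_\varepsilon=QR_1\cdots R_k$. Its degree is at most $(3/c+1)n$, and $|P_\varepsilon|\le3\varepsilon^{j-1-b}$ on $A_{j,\varepsilon}$ for every $j\le k$. Given $q$, fix $j>q+b+1$. Since $(A_{j,\varepsilon})_\varepsilon$ covers $Z$ over $(L,T)$, the required estimate follows. ∎

### 5.3. Proof of part 1

If $u\ne0$ vanishes on $Z$, the nets $(K_{m,\varepsilon})_\varepsilon$ of Lemma 5.1 cover $Z$ over $(L,T)$. For the set $T$ of that lemma, we get $\limsup_mc_m(Z;L,T)^{1/m}<1$ for every compact $L$. So the condition is sufficient.

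Conversely, suppose the condition fails for some $T$. The numbers $c_m(Z;L,T)$ are bounded in $m$, so $\liminf_mc_m(Z;L,T)^{1/m}<1$ for every compact $L$. This remains true for cofinal subsets of $T$.

Cover $\Omega$ by closed discs $L_1,L_2,\ldots\subset\Omega$ such that every compact subset of $\Omega$ meets only finitely many of them. Choose their diameters at most $1/e$ and tending to $0$. Applying Proposition 5.3 successively gives cofinal sets $T\supset T_1\supset T_2\supset\cdots$ and polynomials $P_{i,\varepsilon}$, for $\varepsilon\in T_i$, of degree at most $C_in$. Choose $\varepsilon_k\in T_k$ decreasing to $0$.

We combine these polynomials by Weierstrass factors. After a translation, assume $0\in\Omega$. Let $b_i\in(\mathbb C\cup\{\infty\})\setminus\Omega$ be a point nearest to $L_i$ in the chordal metric $\sigma$. Then $\sup_{x\in L_i}\sigma(x,b_i)\to0$. If $0\notin L_i$, define, for $z\in\Omega$ and $x\in L_i$,
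$$\phi_i(z,x)=\frac{z(x-b_i)}{x(z-b_i)},$$
read as $z/x$ when $b_i=\infty$. Since
$$|\phi_i(z,x)|=\frac{\sigma(z,0)\,\sigma(x,b_i)}{\sigma(x,0)\,\sigma(z,b_i)},$$
we have $\sup_{M\times L_i}|\phi_i|\to0$ for each compact $M\subset\Omega$.

Let $E_p(w)=(1-w)\exp(w+\dots+w^p/p)$. Choose $p_i$ so that $\big|\log|E_{p_i}(w)|\big|\le2^{-i}/C_i$ for $|w|\le\frac12$, and put $W_i=E_{p_i}\circ\phi_i$. For the finitely many $i$ with $0\in L_i$, put $W_i(z,x)=z-x$. In all cases $W_i$ is holomorphic in $z$, and $W_i(z,x)/(z-x)$ extends to a continuous, zero-free function on $\Omega\times L_i$.

For $\varepsilon=\varepsilon_k$ define
$$u_\varepsilon(z)=\prod_{i\le k}\ \prod_{x:\,P_{i,\varepsilon}(x)=0}W_i(z,x),$$
counting zeros with multiplicity. Put $u_\varepsilon=0$ for all other $\varepsilon$.

Fix a compact $M\subset\Omega$. Choose $i_0$ such that $L_1,\dots,L_{i_0}$ cover $M$ and such that, for $i>i_0$, we have $0\notin L_i$ and $|\phi_i|\le\frac12$ on $M\times L_i$. On $M$, the product of the factors with $i>i_0$ has modulus between $\varepsilon$ and $\varepsilon^{-1}$. There are $O(n)$ other factors. So for some $N$ and all $\varepsilon=\varepsilon_k$ with $k\ge i_0$,
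$$\varepsilon^N\prod_{i\le i_0}|P_{i,\varepsilon}|\ \le\ |u_\varepsilon|\ \le\ \varepsilon^{-N}\prod_{i\le i_0}|P_{i,\varepsilon}|\qquad\text{on }M.\tag{11}$$

Three conclusions follow.

* Each $P_{i,\varepsilon}$ is moderate on $M$, since it has $O(n)$ zeros, all in $L_i$. By (11) and Cauchy's estimates, $(u_\varepsilon)$ defines some $u\in\mathcal G_H(\Omega)$.
* A monic polynomial of degree $p$ has maximum modulus at least $r^p$ on a disc of radius $r$. Taking $M$ to be a disc, the lower bound in (11) shows that $u\ne0$.
* Let $z\in Z$, and choose $M$ containing $z_\varepsilon$ for small $\varepsilon$. Each such $z_\varepsilon$ lies in some $L_i$ with $i\le i_0$. Proposition 5.3 and the upper bound in (11) give $u(z)=0$.

Thus $Z$ is not a set of uniqueness. ∎

### 5.4. Proof of part 2

Suppose $u\ne0$ vanishes on the internal set. Choosing points where the maxima are attained shows that $\sup_{K_\varepsilon}|u_\varepsilon|$ is negligible. By Lemma 5.1, there is $c>0$ with $\liminf_\varepsilon\operatorname{cap}(K_\varepsilon+\varepsilon^m)\le e^{-cm}$ for all large $m$. So the condition fails.

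Conversely, suppose it fails. Since the capacities are bounded, there are $c>0$, $m_k\to\infty$ and $\varepsilon_k\downarrow0$ with
$$\operatorname{cap}(K_{\varepsilon_k}+\varepsilon_k^{m_k})\le e^{-cm_k}.$$
Let $u_{\varepsilon_k}$ be the polynomial given by Lemma 5.2, and put $u_\varepsilon=0$ otherwise. These polynomials are monic of degree $O(n)$, with bounded zeros. As in §5.3, they define a nonzero element of $\mathcal G_H(\Omega)$. It vanishes on the internal set because $m_k\to\infty$. ∎

**Example 5.4.** Let $\Omega$ contain the unit circle, and let $K_\varepsilon$ be the set of $N_\varepsilon$th roots of unity. The corresponding internal set is a set of uniqueness if and only if
$$N_\varepsilon/\log(1/\varepsilon)\to\infty.$$
Indeed, $V(K_\varepsilon)^2=N_\varepsilon^{N_\varepsilon}\ge1$, so (5) gives $\operatorname{cap}(K_\varepsilon+\varepsilon^m)\ge e^{-mn/N_\varepsilon}$. Theorem D then proves sufficiency. If instead $N_\varepsilon\le Cn$ on a cofinal set, take $u_\varepsilon=z^{N_\varepsilon}-1$ on that set and $u_\varepsilon=0$ elsewhere.
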